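\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\Kb}{\overline K_1}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Ultragraph algebras and graph groupoids]{Realizing ultragraph Leavitt path algebras by graph groupoids}
\author{Claude}
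\date{Autonomous unpublished manuscript}

\begin{abstract}
Every ultragraph Leavitt path algebra is the Steinberg algebra of an ample groupoid. In this article we determine, for an arbitrary ultragraph, when this groupoid is the groupoid of a directed graph. This happens exactly when the algebra is isomorphic to the Leavitt path algebra of a graph, and exactly when its unital quotients satisfy three explicit conditions. We also characterize the AF-algebras that are graph $C^*$-algebras, and disprove the characterization conjectured by Eilers, Katsura, Ruiz and Tomforde. Finally, we show that $K$-theory classifies the purely infinite simple ultragraph Leavitt path algebras, and their groupoids, outside the Morita classes of finite graphs.
\end{abstract}
\maketitle

\section{Introduction}
A groupoid model for an algebra given by generators and relations is most useful when the groupoid belongs to a well understood class. The boundary path groupoids of directed graphs form such a class. Their Steinberg algebras \cite{CFST,Ste} are the Leavitt path algebras, for which a detailed structure theory is available \cite{AAS}.

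Tomforde \cite{T1} introduced ultragraphs in order to treat graph $C^*$-algebras and Exel--Laca algebras together, and their Leavitt path algebras are due to Imanfar, Pourabbas and Larki \cite{IPL}. The main theorem of Hazrat and Nam \cite{HN} realizes the algebra $L_K(\cG)$ of an ultragraph without sinks as the Steinberg algebra of the groupoid of Marrero and Muhly \cite{MM}. De Castro, Gon\c{c}alves and van Wyk \cite{CGW} observed that the unit space in \cite{MM} can lack points when some edge has infinite range. With a corrected groupoid $\fG_\cG$, they obtained the realization for all ultragraphs.

These theorems leave open when $\fG_\cG$ is a graph groupoid. Ultragraph algebras and graph algebras agree up to Morita equivalence, by work of Katsura, Muhly, Sims and Tomforde \cite{KMST} and of Firrisa \cite{Fir}. They do not agree up to isomorphism \cite{GR,IPL,T2}. As far as we know, exact criteria have been found only for special classes. These include algebras Morita equivalent to certain unital graph algebras \cite{AN,AGR}, extensions of two simple graph $C^*$-algebras \cite{EGKRT}, and some AF-algebras \cite{EKRT,KST}.

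The present article settles the question with no hypothesis on the ultragraph. We show that $\fG_\cG$ is always the restriction of a graph groupoid to a clopen set (Proposition~\ref{forest}). It is itself a graph groupoid if and only if $L_K(\cG)$ is abstractly isomorphic to the Leavitt path algebra of a graph, and if and only if the unital quotients of $L_K(\cG)$ satisfy three conditions (Theorem~\ref{main}). The first condition bounds their ideal lattices, the second restricts their minimal subquotients, and the third compares idempotents along inclusions of prime ideals. None of them can be omitted. The isomorphisms we construct are not claimed to be graded.

We give two applications. Eilers, Katsura, Ruiz and Tomforde \cite{EKRT} conjectured that an AF-algebra is a graph $C^*$-algebra precisely when all its unital quotients are of Type~I with finitely many ideals. We show that this is false (Example~\ref{counter}), and that it becomes true when our third condition is added (Theorem~\ref{AF}). This solves the realization problem of Katsura, Sims and Tomforde \cite{KST} for graph $C^*$-algebras. Secondly, if $L_K(\cG)$ is purely infinite simple and not Morita equivalent to the algebra of a finite graph, then $K$-theory determines both $L_K(\cG)$ and $\fG_\cG$ within this class (Theorem~\ref{class}). For graphs with finitely many vertices, the corresponding Morita classification is due to Ruiz and Tomforde \cite{RT}, who built on work of S{\o}rensen \cite{Sor}; see also \cite{GRTW}.

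\section{Preliminaries}
Throughout, $K$ is a field and $\N=\{0,1,2,\dots\}$. Graphs and ultragraphs are countable, and groupoids are Hausdorff and ample. We write $\N X$ and $\Z X$ for the free commutative monoid and the free abelian group on a set $X$.

\subsection{Steinberg algebras}
Let $R$ be a commutative unital ring. The \emph{Steinberg algebra} $A_R(\mathcal H)$ of a groupoid $\mathcal H$ is the convolution algebra of locally constant, compactly supported functions $\mathcal H\to R$. It has the involution $f^*(g)=f(g^{-1})$. The next lemma allows us to construct isomorphisms of groupoids algebraically. Its idea is due to Johansen and S{\o}rensen \cite{JS} and Carlsen \cite{Car}.

\begin{lem}\label{recon}
If $A_\Z(\mathcal H)$ and $A_\Z(\mathcal H')$ are $*$-isomorphic, then $\mathcal H\cong\mathcal H'$.
\end{lem}
\begin{proof}
For a unit $x$ we have $(f^*f)(x)=\sum_{s(g)=x}f(g)^2$. So the projections of $A_\Z(\mathcal H)$ are the characteristic functions of the compact open sets of units. Consequently $f^*f$ and $ff^*$ are projections exactly when $f$ is $\pm1$ on a compact open bisection and $0$ elsewhere. Taking supports is multiplicative on such elements, and two of them, $f$ and $f'$, have the same support exactly when $f'=f-2fp$ for a projection $p$. Thus the $*$-ring determines the inverse semigroup of compact open bisections. This semigroup determines the groupoid \cite{Exel}.
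\end{proof}

\subsection{Leavitt path algebras}
We follow the conventions of \cite{AAS}, and write $L(E)$ for the $*$-ring $L_\Z(E)$. A \emph{boundary path} is an infinite path, or a finite path ending at a sink or an infinite emitter. The \emph{descendants} of a vertex $v$ are the ranges of the paths starting at $v$, including $v$ itself. A \emph{ray} is an infinite path whose vertices $w_0,w_1,\dots$ are distinct. Its \emph{exits} are the other edges emitted by these vertices.

For a regular vertex $v$ put $\br(v)=\sum_{s(e)=v}r(e)\in\N E^0$. To \emph{expand} an element of $\N E^0$ is to replace a regular summand $v$ by $\br(v)$, any finite number of times. Let $D$ be a set of regular vertices. We write $a=_Db$ for equality modulo the relations $v=\br(v)$, $v\in D$, and $a\le_Db$ if $a+a'=_Db$ for some $a'$.

Let $E$ be row-finite. The monoid $M_E$ is the quotient of $\N E^0$ by all the relations $v=\br(v)$. We define $N_E\colon\Z E^0_{\rm reg}\to\Z E^0$ by $N_E(v)=\br(v)-v$. The hereditary saturated closure $\langle X\rangle$ of $X\subseteq E^0$ consists of the vertices $v$ such that every boundary path from $v$ meets a descendant of $X$. By K\"onig's lemma, if every boundary path from $v$ meets a given set, then every such path meets one fixed finite subset of it.

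A \emph{trace ideal} of a ring is an ideal generated by idempotents. We call a proper trace ideal \emph{prime} if it contains one of any two trace ideals whose intersection it contains. For a $K$-algebra $A$ with local units, $\Kb(A)$ denotes the cokernel of the product map $K_0(A)\otimes K^\times\to K_1(A)$. We use the following known facts.
\begin{enumerate}[(F1)]
\item $L_R(E)$ is $*$-isomorphic to $A_R(\fG_E)$, where $\fG_E$ is the boundary path groupoid \cite[Example~3.2]{CS}.
\item A homomorphism from $L(E)$ to a torsion-free ring is injective if it kills no vertex and no nonzero Laurent polynomial in a cycle without exits. This is the Reduction Theorem \cite[Theorem~2.2.11]{AAS}, applied over $\mathbb Q$.
\item For row-finite $E$, the monoid $\mathcal V(L_K(E))$ of classes of idempotent matrices is canonically $M_E$. Two elements are equal in $M_E$ exactly when they have a common expansion. The trace ideals of $L_K(E)$ correspond bijectively to the hereditary saturated sets $H$, and the quotient by the ideal $I(H)$ is $L_K(E\setminus H)$. See \cite[Theorem~3.5, Lemma~4.3, Theorem~5.3]{AMP} and \cite[\S2.4]{AAS}.
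\item For row-finite $E$ we have $K_0(L_K(E))\cong\coker N_E$ and $\Kb(L_K(E))\cong\ker N_E$. Indeed, by \cite[Theorem~7.6]{ABC} and \cite{CM} there is an exact sequence
\[
\Z E^0\otimes K^\times\to K_1(L_K(E))\to\Z E^0_{\rm reg}\xrightarrow{N_E}\Z E^0\to K_0(L_K(E))\to0,
\]
whose first map is induced by the inclusion of the span of the vertices.
\end{enumerate}
By the description of $\langle X\rangle$, a proper ideal $I(H)$ is prime exactly when any two vertices outside $H$ have a common descendant outside $H$.

\subsection{Changing the graph}
A \emph{family} is a countable indexed family $\ba=(a_i)$ in $\N E^0$. List all summands of all the $a_i$ as $(v_\omega)$. Let $L(E,\ba)$ be the $*$-ring of finitely supported matrices whose $(\omega,\omega')$ entry lies in $v_\omega L(E)v_{\omega'}$. Let $1_i$ be the diagonal projection belonging to $a_i$, and put $L_K(E,\ba)=K\otimes L(E,\ba)$. For a set $W$ of vertices we identify $L(E,W)$ with $\sum_{v,w\in W}vL(E)w$.

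If $E$ is row-finite and $\langle\{v_\omega\}\rangle=E^0$, we call $\ba$ \emph{full}. In that case $L_K(E,\ba)$ is Morita equivalent to $L_K(E)$, so (F3) and (F4) describe its idempotents, trace ideals and $K$-theory.

Let $\mathbf b$ be a second family, with summands $(v'_\eta)$. A \emph{unitary between $\ba$ and $\mathbf b$} is a row- and column-finite matrix $\theta$ with
\[
\theta_{\omega\eta}\in v_\omega L(E)v'_\eta,\qquad \theta\theta^*=\operatorname{diag}(v_\omega),\qquad\theta^*\theta=\operatorname{diag}(v'_\eta).
\]
Conjugation by $\theta$ gives $L(E,\ba)\cong L(E,\mathbf b)$. We say that $\theta$ is \emph{over $D$} if its entries lie in the $*$-subring generated by $E^0$ and $s^{-1}(D)$. The Cuntz--Krieger relations at a regular vertex $v$ say that the row $\mathbf e_v$ of edges emitted by $v$ is a unitary between $v$ and $\br(v)$. Hence $a=_Db$ implies that there is a unitary over $D$ between $a$ and $b$. In particular, for row-finite $E$, the ring $L(E,\ba)$ with its projections $1_i$ depends only on the classes of the $a_i$ in $M_E$.

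\begin{lem}\label{absorb}
Let $\ba=(a_i)_{i\in I}$ and $\mathbf c=(c_j)$ be families. Suppose that for every $j$ and every finite $I_0\subseteq I$ there is a finite $\Phi\subseteq I\setminus I_0$ with $c_j\le_D\sum_{i\in\Phi}a_i$. Then there is a unitary over $D$ between $\ba$ and $\ba\sqcup\mathbf c$.
\end{lem}
\begin{proof}
Choose pairwise disjoint finite sets $\Phi_{j,n}$, $n\in\N$, such that $\sum_{i\in\Phi_{j,n}}a_i=_Dc_j+d_{j,n}$. A direct sum of finite unitaries then connects $\ba$ with a family in which each $c_j$ occurs infinitely often. Adjoining $\mathbf c$ changes that family only by a reindexing.
\end{proof}

\begin{defn}
Let $E$ and $E'$ be row-finite. An isomorphism $\varphi\colon M_E\to M_{E'}$ is \emph{realizable} if for every family $\ba$ there is a $*$-isomorphism $L(E,\ba)\to L(E',\varphi\ba)$ that preserves each $1_i$.
\end{defn}

Composites and inverses of realizable isomorphisms are realizable. We now describe three ways to produce them.

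A \emph{transversal} of a graph $E$ is a set $W\subseteq E^0$ that meets every boundary path. The graph $E_W$ has vertex set $W$. Its edges are the paths of positive length from $W$ to $W$ with no intermediate vertex in $W$.

To form a \emph{desingularization} $\widetilde E$, partition the edges of each infinite emitter $w$ into nonempty finite sets $\Phi_0,\Phi_1,\dots$. Attach a new ray $w=w_0,w_1,\dots$, called the \emph{tail} of $w$, and let $w_j$ emit $\Phi_j$. Sinks are left alone. Both constructions are well known \cite{AA,CS,CG,DT}. We need them in the following form.

\begin{lem}\label{trans}
Let $W$ be a transversal of $E$. There are $*$-isomorphisms $L(E_W)\cong L(E,W)$ and $L(E)\cong L(\widetilde E,E^0)$ that fix the vertices. If $E$ is row-finite, then $w\mapsto w$ is a realizable isomorphism $M_{E_W}\to M_E$.
\end{lem}
\begin{proof}
Send an edge of $E_W$ to the corresponding path of $E$. Send an edge $e\in\Phi_j$ to $\tau_je$, where $\tau_j$ is the path from $w_0$ to $w_j$ along the tail, and fix the other edges of $E$. Repeated expansion of the vertices outside $W$ terminates, by K\"onig's lemma. So the Cuntz--Krieger relations hold in both cases. Both maps are injective by (F2), because cycles go to closed paths of positive length.

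The same expansion writes a monomial $\mu\nu^*\in L(E,W)$ as a sum of monomials with $r(\mu)\in W$, so the first map is onto. The second is onto because $\tau_j\tau_j^*=w-\sum_{i<j}\sum_{e\in\Phi_i}\tau_iee^*\tau_i^*$. Finally, expansion into $\N W$ defines an inverse of $M_{E_W}\to M_E$, and the first isomorphism shows that this map is realizable.
\end{proof}

For instance, let $E^+$ be obtained from any graph $E$ by adding sources $y_i$ with $\br(y_i)=a_i\ne0$. Then $E^0$ is a transversal of $E^+$, and so
\begin{equation}\label{sources}
L(E^+)\cong L(E,E^0\sqcup\ba),
\end{equation}
with the vertices of $E^+$ going to the distinguished projections.

The next two lemmas are infinite Tietze transformations. For related moves on presentations of Bergman algebras, see \cite{Pre}.

\begin{lem}\label{subst}
Let $E$ and $E'$ be row-finite graphs with the same vertices and the same sinks, and let $h\colon E^0\to\N$. Suppose that for each regular $v$ we have $\br_{E'}(v)=_{D_v}\br_E(v)$ in $E$, where $D_v$ is the set of regular $w$ with $h(w)<h(v)$. Then $v\mapsto v$ is a realizable isomorphism $M_E\to M_{E'}$.
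\end{lem}
\begin{proof}
Choose a unitary $\theta_v$ over $D_v$ between $\br_E(v)$ and $\br_{E'}(v)$. Fix the vertices and put $\varphi(\mathbf e'_v)=\mathbf e_v\theta_v$. This defines a $*$-homomorphism $L(E')\to L(E)$. By (F2), the $*$-subring generated by $E^0$ and the edges $e$ with $h(s(e))<n$ is the Leavitt path algebra of the corresponding subgraph. So we can define $\psi\colon L(E)\to L(E')$ by recursion on $h(v)$, putting $\psi(\mathbf e_v)=\mathbf e'_v\psi(\theta_v)^*$. Clearly $\psi\varphi=\id$, and $\varphi\psi=\id$ by induction. The claim now follows from (F3).
\end{proof}

\begin{lem}\label{glue}
Let $S_1,S_2,\dots$ be disjoint sets of regular vertices of a row-finite graph $E$. Put $Z_n=r(s^{-1}(S_n))\setminus S_n$, and let $\Sigma_n$ be the graph with vertices $S_n\sqcup Z_n$ and edges $s^{-1}(S_n)$. Let $\Sigma'_n$ be a row-finite graph with sinks $Z_n$ and a new set $S'_n$ of regular vertices, and let $\varphi_n\colon M_{\Sigma_n}\to M_{\Sigma'_n}$ be a realizable isomorphism fixing $Z_n$.

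Form $E'$ from $E$ by adjoining every $S'_n$ with its edges, and by redefining $\br(v)$, for $v\in S_n$, to be a representative of $\varphi_n(v)$. Then $v\mapsto v$ is a realizable isomorphism $M_E\to M_{E'}$.
\end{lem}
\begin{proof}
Form $E^+$ by adding each $y\in S'_n$ to $E$ as a source, with $\br(y)$ representing $\varphi_n^{-1}(y)$. Consider the subgraphs of $E^+$ and of $E'$ with vertices $S_n\cup S'_n\cup Z_n$ and edges $s^{-1}(S_n\cup S'_n)$. They are $\Sigma_n$ and $\Sigma'_n$ with sources added. By \eqref{sources} and the realizability of $\varphi_n$, their $*$-rings are isomorphic by a map fixing the vertices.

Apart from the orthogonality of the vertices, the defining relations of a Leavitt path algebra can be imposed separately on the edges emitted by each vertex. So these maps, and likewise their inverses, combine to an isomorphism $L(E^+)\cong L(E')$ fixing the vertices. Apply (F3) and Lemma~\ref{trans}.
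\end{proof}

\section{Infinite strongly connected graphs}
In this section we put infinite strongly connected graphs into a standard form (Proposition~\ref{exist}), and show that this form is governed by linear algebra over $\Z$ (Proposition~\ref{unique}). The use of row and column operations goes back to Franks \cite{Fra}; see also \cite{ALPS,Sor}. Here we must perform infinitely many at once. We carry along a set $Z$ of sinks, so that the results can be used in Lemma~\ref{glue}.

\begin{defn}
A \emph{standard graph over $Z$} is a row-finite graph $E$ with vertex set $U\sqcup X\sqcup Z$ and sinks $Z$, where $U=\{u_0,u_1,\dots\}$, such that the following hold with $B=\{u_0\}\cup X\cup Z$.
\begin{enumerate}[(1)]
\item $\br(u_j)=u_{j+1}+q_j$ with $q_j\in\N B$, and every $b\in B$ occurs in infinitely many $q_j$.
\item For each $x\in X$ the element $\br(x)$ is \emph{large}, that is, it has a summand in $U$.
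\end{enumerate}
Define $c\colon\N E^0\to\Z B$ by $c(b)=b$ for $b\in B$ and $c(u_j)=u_0-\sum_{i<j}q_i$. The \emph{matrix} of $E$ is the map
\[
N\colon\Z X\to\Z B,\qquad N(x)=c(\br(x))-x.
\]
\end{defn}

The map $N_E$ is injective on $\Z U$, and $c$ identifies $\Z E^0/N_E(\Z U)$ with $\Z B$. So $N$ and $N_E$ have isomorphic kernels and cokernels.

\begin{lem}\label{large}
In a standard graph the following hold.
\begin{enumerate}[\upshape(1)]
\item The map $c$ is a bijection from the large elements, taken modulo $=_U$, onto $\Z B$.
\item If $X'\subseteq X$, and $a,b$ are large with $c(a)-c(b)\in N(\Z X')$, then $a=_{U\cup X'}b$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $u_i\le_Uu_0$ for all $i$, and every element of $\N B$ is $\le_Uu_j$ for all $j$. So every element of $\N E^0$ is $\le_Uu_j$. Hence for large $a,b$ there is a large $a'$ with $a+a'=_Ub$. The large elements therefore form a group modulo $=_U$, say with identity $\epsilon$. The map $a\mapsto a+\epsilon$ is then the universal homomorphism from $\N E^0/{=_U}$ to a group, and so is $c$.

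(2) Let $x\in X'$. By (1), $a=_Ux+a'$ with $a'$ large. So $a=_{U\cup X'}\br(x)+a'$, and $c(\br(x)+a')=c(a)+N(x)$. Iterate this, using (1).
\end{proof}

Part (1) uses only the first condition of the definition. It follows that every homomorphism $\Z X\to\Z B$ is the matrix of a standard graph, for any admissible sequence $(q_j)$.

\begin{prop}\label{exist}
Let $\Sigma$ be a row-finite graph with vertex set $S\sqcup Z$. Suppose that $S$ is infinite and strongly connected, and that $Z$ consists of sinks, each receiving an edge. Then there are a standard graph $E$ over $Z$ and a realizable isomorphism $M_\Sigma\to M_E$ fixing $Z$.
\end{prop}
\begin{proof}
By K\"onig's lemma, $S$ contains a ray $u_0,u_1,\dots$. Write $\br(u_j)=u_{j+1}+a_j$. The set $J=\{j:a_j\notin\N Z\}$ is infinite, because each $u_j$ leads back to $u_0$. For $j\in J$ insert a vertex $y_j$, putting $\br(u_j)=u_{j+1}+y_j$ and $\br(y_j)=a_j$. The old vertices form a transversal, so Lemma~\ref{trans} applies.

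Now apply Lemma~\ref{subst}, with $h(v)$ the distance from a regular vertex $v$ to $u_0$. Expanding along shortest paths, we arrange that $u_0$ is a summand of $\br(x)$ for every regular $x$ off the ray. The vertex $u_0$ is still an order unit of the monoid. Its descendants therefore form a transversal, and we discard the other vertices. Let $B$ consist of $u_0$ and the vertices off the ray.

Let $b_1,b_2,\dots$ list every element of $B$ infinitely often, and let $\mu_k$ be a path of positive length from $u_0$ to $b_k$. Choose $j_1<j_2<\cdots$ in $J$ so that $y_{j_k}$ lies on none of $\mu_1,\dots,\mu_k$. Expand the summand $u_0$ of $\br(y_{j_k})$ along $\mu_k$. The path must leave the ray, so the result has the form $b_k+a'_k$ with $a'_k$ large. Lemma~\ref{subst}, with $h(y_{j_k})=k$ and $h=0$ elsewhere, lets us assume that $\br(y_{j_k})=b_k+a'_k$.

Insert vertices $y'_k$, putting $\br(y_{j_k})=b_k+y'_k$ and $\br(y'_k)=a'_k$. Since $b_k\ne y_{j_l}$ for $l\ge k$, the complement of $\{y_{j_k}:k\ge1\}$ is a transversal. In the resulting graph, $u_{j_k}$ emits an edge to $b_k$ if $b_k$ survives, and to $y'_l$ if $b_k=y_{j_l}$. So this graph is standard.
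\end{proof}

We call the matrices $N,N'$ of two standard graphs over $Z$ \emph{stably isomorphic} if
\[
\beta\circ(N\oplus\id_\Theta)=(N'\oplus\id_{\Theta'})\circ\alpha
\]
for some countable free abelian groups $\Theta,\Theta'$ and isomorphisms $\alpha,\beta$, where $\beta$ fixes $Z$.

\begin{prop}\label{unique}
Let $E,E'$ be standard graphs over $Z$ whose matrices are stably isomorphic by $(\alpha,\beta)$. Then there is a realizable isomorphism $M_E\to M_{E'}$ that fixes $Z$ and induces the same map $\coker N\to\coker N'$ as $\beta$.
\end{prop}
\begin{proof}
We first implement four operations by realizable isomorphisms that fix $Z$ and induce the evident maps on cokernels.

\emph{(a) Changing the graph but not the matrix.} If $(q_j)$ is fixed, two choices of the elements $\br(x)$ are related by Lemmas~\ref{large}(1) and~\ref{subst}. Passing to a transversal that omits only some of the $u_j$ with $j\ge1$ replaces the partial sums of $(q_j)$ by a subsequence, and does not change $N$. The partial sums of any admissible sequence are cofinal in $\N B$. So two admissible sequences have subsequences of partial sums that interlace. The interlaced sequence consists of the partial sums of a third admissible sequence, which connects the two graphs.

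\emph{(b) Row operations.} Let $X=X_1\sqcup X_2$. We may add arbitrary elements of $N(\Z X_2)$ to all the $N(x)$, $x\in X_1$, at once. This follows from Lemma~\ref{large}(2) and Lemma~\ref{subst}, with $h$ the characteristic function of $X_1$.

\emph{(c) Column operations.} Let $B_1\subseteq B\setminus Z$ and $\gamma\colon B_1\to\Z(B\setminus B_1)$. Let $\kappa$ be the automorphism of $\Z B$ that sends $b\in B_1$ to $b+\gamma(b)$ and fixes $B\setminus B_1$. We claim that $N$ may be replaced by $\kappa N$. Taking products and inverses, we may assume that $\gamma$ has values in $\N B$, and that either $B_1\subseteq X$ or $B_1=\{u_0\}$.

Suppose $B_1\subseteq X$. By (a) we may take $\br(x)=\gamma(x)+a_x$ with $a_x$ large, for $x\in B_1$. Insert $x'$ with $\br(x)=x'+\gamma(x)$ and $\br(x')=a_x$. Pass to the transversal that omits $B_1$, and rename $x'$ as $x$. This replaces $q_j$ by $\kappa q_j$. The new matrix is $\kappa N$, since for $x\in B_1$ we have
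\[
\kappa c(a_x)-x=\kappa\big(x+N(x)-\gamma(x)\big)-x=\kappa N(x).
\]
If $B_1=\{u_0\}$, use (a) to take $q_0=\gamma(u_0)$. Pass to the transversal that omits $u_0$, and rename $u_{j+1}$ as $u_j$. Again the new matrix is $\kappa N$.

\emph{(d) Stabilization.} Add a countably infinite set $Y$ of sources with $\br(y)=u_0$. By Lemma~\ref{subst}, we may replace some occurrences of $u_0$ in the $q_j$ by elements of $Y$, so that the graph is again standard. Its matrix sends $y$ to $u_0-y$, and on $X$ it agrees with $N$ modulo these elements. After a row operation and the column operation $y\mapsto y+u_0$, it is $N\oplus(-\id_{\Z Y})$.

By (d), absorbing signs into $\alpha$, we may now assume that $\beta N=N'\alpha$ and that $X=X'$ is infinite. Stabilize once more, and partition $Y$ into infinitely many copies of $X$. The Eilenberg swindle gives
\[
\alpha\oplus1\oplus1\oplus\cdots=(\alpha\oplus\alpha^{-1}\oplus\alpha\oplus\alpha^{-1}\oplus\cdots)(1\oplus\alpha\oplus\alpha^{-1}\oplus\alpha\oplus\cdots).
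\]
Up to an identity block, each factor has the form $g\oplus g^{-1}$. By Whitehead's lemma it is a finite product of block elementary matrices. So precomposition with $(\alpha\oplus1)^{-1}$ is a finite product of row operations.

Likewise, $\beta$ is the product of a column operation and a map $\beta_0\oplus\id_{\Z Z}$, where $\beta_0$ is an automorphism of $\Z(B\setminus Z)$. The same argument shows that $\beta\oplus1$ is a finite product of column operations. These operations transform $N\oplus(-\id)$ into $N'\oplus(-\id)$.
\end{proof}

We call a strongly connected set of vertices \emph{tame} if it is the union of a finite set and finitely many disjoint rays $\rho_1,\dots,\rho_d$ such that:
\begin{enumerate}[(T1)]
\item the range of any exit of $\rho_m$ is the range of infinitely many exits of $\rho_m$;
\item for $l\le m$, only finitely many vertices of $\rho_l$ are ranges of exits of $\rho_m$.
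\end{enumerate}

\begin{cor}\label{tame}
Let $\Sigma$ be as in Proposition~\ref{exist}, and regard $S$ as an induced subgraph. Suppose that $\coker N_S$ is finitely generated and that
\[
d:=\rank\coker N_S-\rank\ker N_S\ge1.
\]
Then the graph $E$ in Proposition~\ref{exist} can be chosen so that $E^0\setminus Z$ is tame.
\end{cor}
\begin{proof}
Let $N$ be the matrix of a graph given by Proposition~\ref{exist}, and let $\overline N$ be its reduction modulo $\Z Z$. Apply (F4) to the quotients by the ideal generated by $Z$. It shows that $\overline N$ and $N_S$ have isomorphic kernels and cokernels.

Choose a finite set $B_0\subseteq B\setminus Z$ that generates $\coker\overline N$. Put $\Lambda_0=\Z(B_0\cup Z)$ and $\Gamma_0=N^{-1}(\Lambda_0)$. The map $\Z X\to\Z B/\Lambda_0$ is onto a free group, so it splits. Hence $N\cong N_0\oplus\id$, where $N_0\colon\Gamma_0\to\Lambda_0$ is the restriction of $N$. Counting ranks modulo $\Z Z$, we find that $\Gamma_0$ has rank $n=|B_0|-d$.

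Take new vertices $X'=\{x_1,\dots,x_n\}\cup\{v^i_j:2\le i\le d,\ j\in\N\}$. Identify $\Gamma_0$ with $\Z\{x_1,\dots,x_n\}$, and $B_0$ with $\{x_1,\dots,x_n,u_0,v^2_0,\dots,v^d_0\}$. Choose a standard graph on $U\sqcup X'\sqcup Z$ with $\br(v^i_j)=v^i_{j+1}+u_0$ whose matrix $N'$ extends $N_0$. The elements $N'(v^i_j)=v^i_{j+1}-v^i_j+u_0$ form a basis of a complement of $\Lambda_0$. So $N'\cong N_0\oplus\id$ as well, and Proposition~\ref{unique} applies. The new graph is as required, with $\rho_1=(u_j)_j$ and $\rho_i=(v^i_j)_j$.
\end{proof}

\section{Ultragraph groupoids}
In this section we describe every ultragraph groupoid as a restriction of a graph groupoid (Proposition~\ref{forest}), and then decide when it is a graph groupoid (Theorem~\ref{main}).

An \emph{ultragraph} $\cG=(G^0,\cG^1,r,s)$ is defined like a graph, except that the range $r(e)$ of an edge is a nonempty set of vertices. Let $\cG^0$ be the ring of subsets of $G^0$ generated by the singletons and the sets $r(e)$.

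\begin{defn}[\cite{IPL}]
The \emph{Leavitt path algebra} $L_R(\cG)$ has generators $p_C$ for $C\in\cG^0$, and $s_e,s_e^*$ for $e\in\cG^1$. The relations are:
\begin{enumerate}[(1)]
\item $p_\varnothing=0$, $p_Cp_{C'}=p_{C\cap C'}$ and $p_{C\cup C'}=p_C+p_{C'}-p_{C\cap C'}$;
\item $p_{\{s(e)\}}s_e=s_e=s_ep_{r(e)}$ and $p_{r(e)}s_e^*=s_e^*=s_e^*p_{\{s(e)\}}$;
\item $s_e^*s_f=\delta_{e,f}\,p_{r(e)}$;
\item $p_{\{v\}}=\sum_{s(e)=v}s_es_e^*$ whenever $0<|s^{-1}(v)|<\infty$.
\end{enumerate}
\end{defn}

In \cite{HN} the family $\cG^0$ is not required to be closed under relative complements. This gives the same algebra \cite[\S5]{CGW}. We use the realization theorem of \cite{HN} in its general form.

\begin{thm}[{\cite[\S5]{CGW}}]\label{real}
For every ultragraph $\cG$, the groupoid $\fG_\cG$ of \cite{CGW} satisfies $L_R(\cG)\cong A_R(\fG_\cG)$ for all commutative unital rings $R$. The isomorphism sends $p_C$, $s_e$ and $s_e^*$ to the characteristic functions of a compact open set of units, a compact open bisection, and its inverse.
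\end{thm}

A \emph{forest} for $\cG$ is a collection $\mathcal F$ of nonempty members of $\cG^0$ with the following properties:
\begin{itemize}
\item any two members are nested or disjoint;
\item each member lies in only finitely many others;
\item each member that is not a singleton is the union of finitely many maximal smaller members, its \emph{children};
\item every set in $\cG^0$ is a finite union of members.
\end{itemize}
The maximal members are the \emph{roots}. Forests exist. Indeed, write $\cG^0$ as an increasing union of finite rings of sets, and take all atoms of all these rings.

Given $\mathcal F$, partition each $r(e)$ into finitely many members of $\mathcal F$. The graph $E_{\mathcal F}$ has vertex set $\mathcal F$. It has an edge from each member to each of its children, and an edge $(e,C)$ from $\{s(e)\}$ to each part $C$ of $r(e)$. This is a variant of the construction in \cite{KMST}, and the next result is a groupoid form of the Morita equivalences of \cite{Fir,KMST}.

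\begin{prop}\label{forest}
Let $E$ be a desingularization of $E_{\mathcal F}$, and let $W$ be the set of roots. Then $W$ is full, and $L_\Z(\cG)$ is $*$-isomorphic to $L(E,W)$. Consequently $\fG_\cG$ is isomorphic to the restriction of $\fG_E$ to the clopen set of boundary paths starting in $W$.
\end{prop}
\begin{proof}
Every vertex descends from a root, so $W$ is full. By Lemma~\ref{trans} we may work in $E_{\mathcal F}$. For $C\in\mathcal F$ let $\tau_C$ be the path in the forest from a root to $C$. The projections $\tau_C\tau_C^*$ are orthogonal for disjoint sets, and each one belonging to a non-singleton is the sum of those of its children. So $C\mapsto\tau_C\tau_C^*$ extends additively to $\cG^0$. A direct check of the relations shows that
\[
\pi(p_C)=\tau_C\tau_C^*\quad(C\in\mathcal F),\qquad \pi(s_e)=\sum_C\tau_{\{s(e)\}}\,(e,C)\,\tau_C^*
\]
define a $*$-homomorphism $\pi\colon L_\Z(\cG)\to L(E_{\mathcal F},W)$. The target is generated by the $\tau_C\tau_C^*$ and the elements $\tau_{s(f)}f\tau_{r(f)}^*$, for edges $f$. The latter equal $\pi(p_{r(f)})$ for a forest edge and $\pi(s_ep_C)$ for $f=(e,C)$. So $\pi$ is onto.

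Let $\epsilon_{C,C'}$ be matrix units indexed by $\mathcal F$. Send a vertex $C$ to $p_C\epsilon_{C,C}$, a forest edge from $C$ to $C'$ to $p_{C'}\epsilon_{C,C'}$, and $(e,C)$ to $s_ep_C\epsilon_{\{s(e)\},C}$. This defines a $*$-homomorphism from $L(E_{\mathcal F})$ to matrices over $L_\Z(\cG)$. Restricting it to $L(E_{\mathcal F},W)$ and adding up the entries gives a left inverse of $\pi$. The last assertion follows from Theorem~\ref{real}, (F1) and Lemma~\ref{recon}.
\end{proof}

For idempotents we write $z\precsim p$ if $z$ is equivalent to an idempotent below $p$.

\begin{defn}
We consider the following conditions on a $K$-algebra $A$.
\begin{enumerate}[(U1)]
\item If $J$ is a trace ideal and $A/J$ is unital, then only finitely many trace ideals contain $J$.
\item Let $J\subsetneq J'$ be trace ideals with no trace ideal between them, and let $A/J$ be unital. Then for some nonzero idempotent $p\in J'/J$, the algebra $A_0=p(A/J)p$ satisfies one of the following:
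\begin{itemize}
\item $A_0$ is a finitely generated $K$-algebra;
\item $A_0$ is purely infinite simple, $K_0(A_0)$ is finitely generated, and $\rank\Kb(A_0)<\rank K_0(A_0)$.
\end{itemize}
\item Let $P\subsetneq Q$ be prime trace ideals, and let $A/P$ be unital. Then there is an idempotent $z\in A\setminus P$ such that $z\precsim p$ for every idempotent $p\in A\setminus Q$.
\end{enumerate}
\end{defn}

Suppose that $A=L_K(E,\ba)$ with $\ba$ full, and that $J=I(H)$ and $J'=I(H')$ are as in (U2). The graph $\Sigma$ induced on $H'\setminus H$ has no nontrivial hereditary saturated subsets. By (F3), each algebra $A_0$ has the form $L_K(\Sigma,b)$ with $0\ne b\in M_\Sigma$.

\begin{lem}\label{factor}
Let $\Sigma$ be a row-finite graph with no nontrivial hereditary saturated subsets, and let $A_0=L_K(\Sigma,b)$ with $0\ne b\in M_\Sigma$.
\begin{enumerate}[\upshape(1)]
\item If $\Sigma$ has a cycle, then it has a hereditary, strongly connected transversal $S$. If $S$ is infinite, then $A_0$ is purely infinite simple, with $K_0(A_0)\cong\coker N_S$ and $\Kb(A_0)\cong\ker N_S$.
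\item If $A_0$ is purely infinite simple, then $\Sigma$ has a cycle.
\item If $A_0$ is finitely generated, then $\Sigma$ has a nonempty hereditary subset that is either finite or a ray without exits.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $S$ be the set of descendants of a cycle. Since $\langle v\rangle=\Sigma^0$ for each vertex $v$, the infinite path around the cycle meets a descendant of $v$. So $S$ is strongly connected. It is a transversal because $\langle S\rangle=\Sigma^0$. The rest follows from Lemma~\ref{trans}, (F4) and \cite[Theorem~3.1.10]{AAS}.

(2) Otherwise $A_0$ is locally finite-dimensional.

(3) There is a finite set $D\subseteq\Sigma^0$ such that all entries of all elements of $A_0$ lie in the subalgebra $L_D$ generated by the vertices and the $e,e^*$ with $s(e)\in D$. Let $v_1$ be a summand of $b$. If all descendants of $v_1$ lie in $D$, we are done. Otherwise there is a path $\mu\in L_D$ from $v_1$ to a vertex $v\notin D$, and
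\[
vL_K(\Sigma)v=\mu^*\,v_1L_K(\Sigma)v_1\,\mu\subseteq vL_Dv=Kv.
\]
So no descendant of $v$ lies on a cycle or emits two edges. These descendants form the required set.
\end{proof}

\begin{prop}\label{nec}
For every graph $F$, the algebra $L_K(F)$ satisfies \textup{(U1)--(U3)}.
\end{prop}
\begin{proof}
We identify $L_K(F)$ with $L_K(\widetilde F,F^0)$, and its trace ideals with the hereditary saturated subsets of $\widetilde F^0$. If the quotient by $H$ is unital, then $F^0\setminus H$ is finite. Every vertex outside $H$ then lies in this finite set or on one of its tails.

(U1) A hereditary saturated set is determined by its intersection with $F^0$ and by the set of tails that it meets. So only finitely many contain $H$.

(U2) Let $\Sigma$ be as above. Suppose first that $\Sigma$ is acyclic. As $\Sigma^0\cap F^0$ is finite, there is a vertex $v$ from which no path of positive length in $\Sigma$ leads to $F^0$. All paths of $\Sigma$ from $v$ run along one tail, so $vL_K(\Sigma)v=Kv$. Since $v$ is equivalent to an idempotent of $L_K(F)$, condition (U2) holds.

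Otherwise let $S$ be as in Lemma~\ref{factor}(1), and let $p$ be the sum of the vertices in $S\cap F^0$. If $S$ is finite, then $S\cap F^0$ is a transversal, so $A_0$ is the algebra of a finite graph. If $S$ is infinite, it is the union of a finite set and $d\ge1$ entire tails. Deleting the vertices $w_j$, $j\ge1$, of these tails leaves a finite set $S_0$. The elements $N_S(w_j)$, $j\ge0$, form a basis of a complement of $\Z S_0$. So $N_S$ has the kernel and cokernel of a map $\Z^{|S_0|-d}\to\Z^{|S_0|}$, and the second alternative in (U2) holds.

(U3) For a vertex $y\notin Q$, let $T(y)$ be the finite set of descendants of $y$ in $F^0\setminus P$. As $Q$ is prime, one of these sets, say $T(y_0)$, is contained in all the others. Any $z\in T(y_0)$ satisfies $z\precsim y$ for all $y\notin Q$. By (F3), it then satisfies $z\precsim p$ for all idempotents $p\notin Q$.

It remains to exclude $T(y_0)=\varnothing$. In that case $y_0$ lies on a tail, and all exits from $y_0$ onwards end in $P$. The descendants of $y_0$ outside $P$ then lie on this tail, and none is in $Q$, because $Q$ is saturated. Every vertex outside $P$ has a common descendant with $y_0$ outside $P$, and hence lies outside $Q$. This contradicts $P\ne Q$.
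\end{proof}

For the converse we need two more lemmas. The first replaces rays by infinite emitters. The change made at one ray uses edges that may themselves be changed at a later ray, and the proof has to prevent an infinite regress.

\begin{lem}\label{rays}
Let $\rho_1,\rho_2,\dots$ be a finite or infinite sequence of disjoint rays in a row-finite graph $E$, where $\rho_m$ has vertices $w^m_0,w^m_1,\dots$. Let $D_m$ be the set of regular vertices outside $\rho_1,\dots,\rho_m$. Let $\mathcal E_m(k)$ be the set of exits of $\rho_m$ with source $w^m_j$, $j\ge k$.

Suppose that a vertex $t(e)$ is assigned to each exit $e$ of each ray, and that $V\subseteq E^0$ meets each ray in a finite set. Assume:
\begin{enumerate}[\upshape(a)]
\item $V$ contains every $t(e)$, the range of every edge whose source lies on no ray, and the range of every exit of $\rho_m$ that ends on some $\rho_l$ with $l\le m$;
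\item for all $m$ and $k$ there is a unitary over $D_m$ between $(r(e))_{e\in\mathcal E_m(k)}$ and $(t(e))_{e\in\mathcal E_m(k)}$.
\end{enumerate}
Then there are a graph $F$ and a $*$-isomorphism $L(F)\to L(E,F^0)$ fixing the vertices. Here $F^0\supseteq V$ is obtained from $E^0$ by deleting all but finitely many vertices of each ray, and every infinite emitter of $F$ lies on one of the rays.
\end{lem}
\begin{proof}
We choose integers $k_m$ recursively. Once $k_m$ is chosen, we call the edges emitted by the $w^m_j$, $j\ge k_m$, the \emph{late} edges of $\rho_m$. We also fix a unitary $\theta^m$ as in (b) for $k=k_m$. For a late edge $g$ with source $w^m_j$, consider the rows of $\theta^m$ indexed by the exits from $w^m_{k_m},\dots,w^m_j$. They have finitely many nonzero entries. Choose a finite set $\delta(g)\subseteq s^{-1}(D_m)$ such that these entries lie in the $*$-ring generated by $E^0\cup\delta(g)$.

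Enumerate $E^1$ as $g_1,g_2,\dots$, and suppose that $k_1,\dots,k_{m-1}$ are chosen. Let $\Delta_m$ be the smallest set that contains $g_1,\dots,g_m$ and contains $\delta(g)$ whenever it contains a late edge $g$ of $\rho_1,\dots,\rho_{m-1}$. It is finite, because $\delta$ leads only to edges with source on a later ray or on no ray. Choose $k_m$ so that $\mathcal E_m(k_m)$ is empty or infinite, and so that the following finitely many vertices of $\rho_m$ have index less than $k_m$:
\begin{itemize}
\item those in $V$;
\item the ranges of the edges that are emitted by $\rho_1,\dots,\rho_{m-1}$ and are not late;
\item the sources of the edges in $\Delta_m$.
\end{itemize}
For $l\ge m$ we have $\Delta_m\subseteq\Delta_l$, so $\Delta_m$ contains no late edge of $\rho_l$. Hence every chain $g_m,\ g'\in\delta(g_m),\ g''\in\delta(g'),\dots$ stays in $\Delta_m$ and terminates. (If there are only finitely many rays, all such chains terminate anyway.) We may therefore argue by induction along $\delta$.

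Let $F^0$ be obtained by deleting all $w^m_j$ with $j>k_m$. By (a) and the choice of the $k_m$, each edge that is not late has both ends in $F^0$. We keep these edges in $F$. For each $e\in\mathcal E_m(k_m)$ we add an edge $f_e$ from $w^m_{k_m}$ to $t(e)$. Thus $w^m_{k_m}$ is a sink or an infinite emitter of $F$.

For a deleted vertex $v$ on $\rho_m$, let $\tau_v$ be the path along $\rho_m$ from $w^m_{k_m}$ to $v$. For $v\in F^0$ let $\tau_v=v$. Let $\Psi$ fix $F^0$ and the edges that were kept, and put
\[
\Psi(f_{e'})=\sum_{e\in\mathcal E_m(k_m)}\tau_{s(e)}\,e\,\theta^m_{ee'}.
\]
None of the paths $\tau_{s(e)}e$ extends another, so $\Psi(f_e)^*\Psi(f_{e'})=\delta_{e,e'}\,t(e)$. Hence $\Psi$ defines a $*$-homomorphism $L(F)\to L(E,F^0)$. A cycle of $F$ without exits uses no edge $f_e$, so $\Psi$ is injective by (F2).

For $a\in vL(E)v'$ put $\widehat a=\tau_va\tau_{v'}^*$. This operation preserves adjoints and composable products. So $L(E,F^0)$ is generated as a $*$-ring by $F^0$ and the elements $\widehat g$, $g\in E^1$. We show that each $\widehat g$ lies in the image of $\Psi$. If $g$ is not late, then $\widehat g=g$.

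Let $g$ be late with source $w^m_j$, and assume the claim for the edges in $\delta(g)$. For each exit $e$ from $w^m_{k_m},\dots,w^m_j$, unitarity gives the finite sum
\[
\widehat e=\sum_{e'}\Psi(f_{e'})\big(\widehat{\theta^m_{ee'}}\big)^*.
\]
The entry $\theta^m_{ee'}$ is an integer combination of products of edges in $\delta(g)$ and their adjoints, and possibly of the vertex $t(e')\in F^0$. So $\widehat e$ lies in the image. If $g$ is one of these exits, we are done. Otherwise $g$ is an edge of the ray, and $\widehat g=w^m_{k_m}-\sum_e\widehat e\,\widehat e^{\,*}$, summed over the same exits. Thus $\Psi$ is onto.
\end{proof}

The second lemma passes from Morita equivalence to isomorphism. It extends the corner theorems of \cite{AN,AGR} for graphs with finitely many vertices, in the case of a full idempotent.

\begin{lem}\label{unit}
Let $\bx=(x_1,x_2,\dots)$ be a finite or infinite sequence of vertices of a graph $F$. For $i\in\N$, let $J_i$ be the ideal of $L_K(F)$ generated by the $x_k$ with $k>i$. Suppose that $J_0=L_K(F)$, that each $J_i$ contains all but finitely many vertices, and that no infinite emitter lies in every $J_i$. Then $L(F,\bx)$ is $*$-isomorphic to $L(F'')$ for some graph $F''$.
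\end{lem}
\begin{proof}
We work in a desingularization $\widetilde F$. Choose a function $i\colon F^0\to\N$ with finite fibres such that $y\in J_{i(y)}$ for all $y$. Then $y\in\langle x_k:k>i(y)\rangle$. So there is a finite set of pairs $(k,\mu)$, with $k>i(y)$ and $\mu$ a path from $x_k$, such that every boundary path from $y$ meets one of the vertices $r(\mu)$. As $y$ varies, each $k$ occurs in only finitely many of the chosen pairs. Let $\ell_k$ bound the lengths of their paths.

Let $\Lambda_k$ be the finite set of paths from $x_k$ that either have length $\ell_k$, or are shorter and end at a sink. Then $x_k=\sum_{\lambda\in\Lambda_k}r(\lambda)$ in $M_{\widetilde F}$. Let $\mathbf y$ be the family of all these vertices $r(\lambda)$, for all $k$, and let $W$ be its underlying set. If $(k,\mu)$ is a chosen pair, every boundary path extending $\mu$ has an initial segment in $\Lambda_k$ that extends $\mu$. Hence every boundary path starting in $F^0$ meets $W$.

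In particular, $W$ meets every tail. A tail can be entered only at its first vertex, which is a descendant of only finitely many terms $x_k$. So each tail has a last vertex in $W$. Let $W'$ consist of $W$ and, on each tail, all vertices beyond that last one. Then $W'$ is a transversal of $\widetilde F$, and $\widetilde F_{W'}$ is a desingularization of a graph $F'$ with vertex set $W$. By Lemma~\ref{trans},
\[
L(F,\bx)\cong L(\widetilde F,\mathbf y)\cong L(\widetilde F_{W'},\mathbf y)\cong L(F',\mathbf y).
\]
Every vertex of $F'$ occurs in $\mathbf y$, so \eqref{sources} finishes the proof.
\end{proof}

\begin{prop}\label{suff}
Let $E$ be a row-finite graph and $\ba$ a full family. If $A=L_K(E,\ba)$ satisfies \textup{(U1)--(U3)}, then $L(E,\ba)$ is $*$-isomorphic to $L(F)$ for some graph $F$.
\end{prop}
\begin{proof}
List the summands of $\ba$ as $\bx=(x_1,x_2,\dots)$, and put $T_i=\langle x_k:k>i\rangle$. Each $A/I(T_i)$ is unital or zero. By (U1) we can refine the chain $(T_i)$ to a finite or infinite chain
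\[
E^0=H_0\supsetneq H_1\supsetneq H_2\supsetneq\cdots
\]
of hereditary saturated sets, with no such set between consecutive terms. Every $T_i$ is a term, and every term contains some $T_i$. We call $H_{n-1}\setminus H_n$ the $n$th \emph{layer}. A \emph{core} of this layer is a nonempty subset $C_n$ of it such that $C_n\cup H_n$ is hereditary. Then $H_{n-1}=\langle C_n\cup H_n\rangle$, so every boundary path from $H_{n-1}$ meets $C_n\cup H_n$.

In the first two steps we change $E$ by realizable isomorphisms that keep each $x_k$ as a vertex. This does not change $L(E,\bx)$. We keep the names $T_i$ and $H_n$ for the sets belonging to the same ideals.

\emph{Step 1: choosing the cores.} By (U2) and Lemma~\ref{factor}, each layer has a core that is finite, or is a ray whose exits end in $H_n$, or is an infinite strongly connected set $S_n$ satisfying the hypothesis of Corollary~\ref{tame}. Apply that corollary and Lemma~\ref{glue} to all the sets $S_n$ at once.

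The new tame set $S'_n$ lies in $H_{n-1}$, and its edges end in $S'_n\cup H_n$. The vertices of $S_n$ are now sums of vertices in $S'_n\cup H_n$, so $S'_n\not\subseteq H_n$. Being strongly connected, $S'_n$ is disjoint from $H_n$, and so it is a core. We may thus assume that each layer has a core $C_n$ of one of three types:
\begin{center}
(I) finite;\quad (II) a ray whose exits end in $H_n$;\quad (III) tame.
\end{center}

\emph{Step 2: making the rest of each layer finite.} Put $C=\bigcup_nC_n$, and enumerate the vertices as $y_1,y_2,\dots$. Every boundary path meets $C\cup T_i$. So there is a finite $W_i\subseteq T_i$ such that every boundary path from $y_i$ meets $C\cup W_i$. Pass to the transversal $C\cup\{x_1,x_2,\dots\}\cup\bigcup_iW_i$.

This keeps the edges inside each core. It replaces an edge from $C_n$ to $H_n$ by finitely many edges into $H_n$, whose ranges depend only on the old range. So the cores keep their types, and each layer is now the union of its core and a finite set.

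\emph{Step 3: comparing the rays.} List the rays of the cores of types (II) and (III) as $\rho_1,\rho_2,\dots$, layer by layer, keeping the given order within a tame core. We use the notation of Lemma~\ref{rays}. Call a pair $m<l$ \emph{linked} if infinitely many exits of $\rho_m$ end on $\rho_l$. We claim that for a linked pair there is a vertex $z_{ml}$ on $\rho_l$ such that
\begin{equation}\label{small}
\text{for every $k$ there is a finite $\Phi\subseteq\mathcal E_m(k)$ with } z_{ml}\le_{D_m}\sum_{e\in\Phi}r(e).
\end{equation}

If $\rho_m$ lies in a tame core, then by (T1) any vertex of $\rho_l$ that is the range of an exit of $\rho_m$ will do. So let $\rho_m=C_n$ be of type (II). Then $\rho_l\subseteq H_n$, and all regular vertices of $H_n$ lie in $D_m$. If $\rho_l$ lies in a tame core, any vertex of $\rho_l$ will do, since it descends from every other vertex of that core.

Suppose finally that $\rho_l$ is also of type (II). Let $P$ be the set of vertices with no descendant on $\rho_l$, and $Q$ the set of those with no descendant on $\rho_m$. These sets are hereditary and saturated, and they define prime trace ideals. We have $P\subseteq Q$ because the pair is linked, and $\rho_l\subseteq Q\setminus P$. Moreover $P$ contains a term of our chain, so $A/I(P)$ is unital. Let $z$ be given by (U3).

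Since $z\notin I(P)$, some vertex $z_{ml}$ of $\rho_l$ satisfies $z_{ml}\le[z]$ in $M_E$. For all large $j$, the vertex $w^m_j$ descends from some $x_i$, so it is the class of an idempotent of $A\setminus I(Q)$. Hence $z_{ml}\le w^m_j$. By (F3), some expansion $z'$ of $z_{ml}$ is a summand of an expansion of $w^m_j$. The latter has the form $w^m_{j'}+a$, where $a$ is an expansion of the sum of the ranges of the exits from $w^m_j,\dots,w^m_{j'-1}$. Since $z'\in\N H_n$ and $w^m_{j'}\notin H_n$, the element $z'$ is a summand of $a$. The expansions giving $z'$ and $a$ take place inside $H_n$. This proves \eqref{small}.

\emph{Step 4: conclusion.} Let $e$ be an exit of $\rho_m$. Put $t(e)=z_{ml}$ if $(m,l)$ is linked and $r(e)$ lies on $\rho_l$ beyond $z_{ml}$. Put $t(e)=r(e)$ in all other cases. In the first case, expanding along $\rho_l$ gives $t(e)=_{D_m}r(e)+c_e$ with $c_e\le_{D_m}z_{ml}$. So \eqref{small} and Lemma~\ref{absorb} give condition (b) of Lemma~\ref{rays}.

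Let $V$ consist of the $x_i$ and the vertices listed in condition (a). We check that $V$ meets each $\rho_l$ in a finite set. Only finitely many $x_i$ lie in any layer. An edge ending on $\rho_l$ starts in the layer of $\rho_l$ or an earlier one, and these layers consist of finitely many rays and finitely many other vertices. A ray $\rho_m$ contributes finitely many vertices of $\rho_l$ to $V$: by the definition of $t$ if $m<l$, and by (T2) or the definition of type (II) if $m\ge l$.

Lemma~\ref{rays} now gives a graph $F$ with $L(F)\cong L(E,F^0)$, and hence $L(F,\bx)\cong L(E,\bx)$. A vertex of $F$ lies in the ideal $J_i$ of Lemma~\ref{unit} exactly when it lies in $T_i$. The set $F^0$ meets each layer in a finite set, and each infinite emitter of $F$ lies in a layer. So Lemma~\ref{unit} applies.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $K$ be a field and $\cG$ an ultragraph. The following are equivalent.
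\begin{enumerate}[\upshape(1)]
\item The groupoid $\fG_\cG$ is isomorphic to $\fG_F$ for some graph $F$.
\item The $K$-algebra $L_K(\cG)$ is isomorphic to the Steinberg algebra of a graph groupoid, that is, to $L_K(F)$ for some graph $F$.
\item The algebra $L_K(\cG)$ satisfies \textup{(U1)}, \textup{(U2)} and \textup{(U3)}.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{real} and (F1) give (1)$\Rightarrow$(2), and Proposition~\ref{nec} gives (2)$\Rightarrow$(3). If (3) holds, Propositions~\ref{forest} and~\ref{suff} give a $*$-isomorphism $L_\Z(\cG)\cong L(F)$ for some graph $F$. Then (1) follows from Theorem~\ref{real}, (F1) and Lemma~\ref{recon}.
\end{proof}

Condition (1) does not involve the field. Since the $C^*$-algebras of graphs and ultragraphs are the enveloping $C^*$-algebras of their complex Leavitt path algebras, we obtain the following.

\begin{cor}
Suppose that $L_K(\cG)$ is isomorphic to the Leavitt path algebra of a graph for one field $K$. Then there is a single graph $F$ such that $C^*(\cG)\cong C^*(F)$ and $L_R(\cG)\cong L_R(F)$ for every commutative unital ring $R$.
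\end{cor}

The three conditions are vacuous when there are no unital quotients.

\begin{cor}
If $L_K(\cG)$ has no nonzero unital quotient, for example if it is simple and nonunital, then $\fG_\cG$ is a graph groupoid.
\end{cor}

Condition (U1) cannot be omitted. The ultragraph with a single edge, whose range is an infinite set of sinks, gives the $2\times2$ matrices over the eventually constant sequences in $K$. This algebra satisfies (U2) and (U3) but not (U1). Examples~\ref{counter} and~\ref{range} below show that neither of the other conditions can be omitted.

\section{Applications}
In this section we identify the AF-algebras that are graph $C^*$-algebras (Theorem~\ref{AF}), and classify a class of purely infinite simple ultragraph groupoids and their algebras (Theorem~\ref{class}).

\subsection{AF-algebras}
Here AF-algebras are separable, and ideals of $C^*$-algebras are closed. Condition (1) below was shown to be necessary in \cite[Proposition~4.21]{KST}. The conjecture of \cite{EKRT} asserts that it is sufficient.

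\begin{thm}\label{AF}
A nonzero AF-algebra $\fA$ is isomorphic to a graph $C^*$-algebra if and only if the following hold.
\begin{enumerate}[\upshape(1)]
\item Every unital quotient of $\fA$ is of Type~I and has finitely many ideals.
\item Whenever $P\subsetneq Q$ are primitive ideals and $\fA/P$ is unital, some projection outside $P$ is subequivalent to every projection outside $Q$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A\subseteq\fA$ be a dense union of an increasing sequence of finite-dimensional $C^*$-subalgebras. All ideals of $A$ are trace ideals, and taking closures is a lattice isomorphism onto the ideals of $\fA$ \cite{Bra}. It preserves unitality of quotients, and it matches prime ideals with primitive ideals. Also $\mathcal V(A)=\mathcal V(\fA)$. So (2) is equivalent to (U3) for $A$.

An algebra $A_0$ as in (U2) is locally finite-dimensional. So it is not purely infinite, and it is finitely generated exactly when it is finite-dimensional. This happens exactly when the corresponding simple subquotient of $\fA$ is elementary. A $C^*$-algebra with finitely many ideals is of Type~I exactly when its simple subquotients are elementary. Hence (1) is equivalent to (U1) and (U2) for $A$.

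If $\fA\cong C^*(F)$, then $F$ is acyclic \cite{DT}, and we may take $A=L_\CC(F)$. Proposition~\ref{nec} gives (1) and (2).

Conversely, let $E$ be a Bratteli diagram for $\fA$, with edges directed from each level to the next and with matrix sizes $d_v$. Let $\ba$ contain each vertex $v$ exactly $d_v-\sum_{r(e)=v}d_{s(e)}$ times. There are then $d_v$ paths to $v$ from the terms of $\ba$. So $\ba$ is full, and $L_\CC(E,\ba)$ is an increasing union of finite-dimensional $C^*$-algebras with the given diagram. We may take it as $A$. If (1) and (2) hold, Proposition~\ref{suff} shows that $A$ is $*$-isomorphic to $L_\CC(F)$ for some graph $F$. As $A$ has a unique $C^*$-norm, $\fA\cong C^*(F)$.
\end{proof}

\begin{exa}\label{counter}
Let $\cG$ have vertices $w$, $t_j$ and $b_j$, for $j\in\N$, and put $v_j=\{t_i:i\ge j\}$. For each $j$, the vertex $w$ emits an edge with range $v_j$, the vertex $t_j$ emits two edges with range $\{t_{j+1}\}$, and $b_j$ emits one edge with range $\{t_0\}$. The singletons and the sets $v_j$ form a forest. By Proposition~\ref{forest} and Lemma~\ref{trans}, the algebra $A=L_K(\cG)$ is isomorphic to $L_K(E,\ba)$, where
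\[
\br(w_j)=w_{j+1}+v_j,\qquad\br(v_j)=v_{j+1}+t_j,\qquad\br(t_j)=2t_{j+1},
\]
and $\ba=(w_0,v_0,t_0,t_0,t_0,\dots)$.

The only nontrivial hereditary saturated sets are $\{t_j:j\in\N\}$ and $\{t_j,v_j:j\in\N\}$. Let $P\subsetneq Q$ be the corresponding ideals, which are prime. The algebra $A$ is not unital, while $A/P$ is unital, with $Q/P\cong M_\infty(K)$ and $A/Q\cong K$. So (U1) and (U2) hold.

On the other hand, the formulas
\[
\tau(t_j)=2^{-j},\qquad\tau(v_j)=2^{1-j},\qquad\tau(w_j)=2^{2-j}
\]
define a homomorphism $\tau\colon M_E\to[0,\infty)$ that vanishes only at $0$. Each $w_j$ is the class of an idempotent outside $Q$, and $\tau(w_j)\to0$. So no nonzero idempotent is subequivalent to all of these, and (U3) fails.

Since $E$ is acyclic, $C^*(\cG)$ is an AF-algebra. Its only nonzero unital quotients are $\CC$ and the unitization of the compact operators. By Theorem~\ref{AF} it is not a graph $C^*$-algebra, so the conjecture of \cite{EKRT} is false. This algebra has two proper nonzero ideals, which is the least possible number: the conjecture holds for AF-algebras with at most one \cite{EKRT,KST}.
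\end{exa}

\subsection{Purely infinite simple algebras}
Graphs are special ultragraphs, so the next theorem applies in particular to Leavitt path algebras of graphs with infinitely many vertices. It says nothing about finite graphs, where the sign of a determinant enters \cite{ALPS}.

\begin{thm}\label{class}
Let $\cG$ and $\cG'$ be ultragraphs such that $A=L_K(\cG)$ and $A'=L_K(\cG')$ are purely infinite simple. Suppose that neither algebra is Morita equivalent to the Leavitt path algebra of a finite graph. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\fG_\cG\cong\fG_{\cG'}$.
\item $A\cong A'$ as $K$-algebras.
\item The algebras are both unital or both nonunital, $\Kb(A)\cong\Kb(A')$, and there is an isomorphism $\xi\colon K_0(A)\to K_0(A')$, with $\xi[1]=[1]$ in the unital case.
\end{enumerate}
\end{thm}
\begin{proof}
Only (3)$\Rightarrow$(1) needs proof. By Proposition~\ref{forest} and Lemmas~\ref{factor} and~\ref{trans}, $L_\Z(\cG)\cong L(S,\ba)$ for a strongly connected row-finite graph $S$. By hypothesis $S$ is infinite. So Proposition~\ref{exist} gives $L_\Z(\cG)\cong L(E,\ba)$, and likewise $L_\Z(\cG')\cong L(E',\ba')$, with $E$ and $E'$ standard over $\varnothing$. Let $N\colon\Z X\to\Lambda$ and $N'\colon\Z X'\to\Lambda'$ be their matrices.

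We argue as in Schanuel's lemma. Lift $\xi$ and $\xi^{-1}$ to maps $f\colon\Lambda\to\Lambda'$ and $g\colon\Lambda'\to\Lambda$, and define an isomorphism
\[
\beta\colon\Lambda\oplus\Lambda'\to\Lambda'\oplus\Lambda,\qquad\beta(x,y)=\big(y+f(x-gy),\,x-gy\big).
\]
It carries the image of $N\oplus\id_{\Lambda'}$ onto the image of $N'\oplus\id_\Lambda$, and it induces $\xi$ on the cokernels. These images are free, and the kernels are isomorphic by (F4). So $\beta$ is part of a stable isomorphism. Proposition~\ref{unique} gives a realizable isomorphism $\varphi\colon M_E\to M_{E'}$ that induces $\xi$.

Every nonzero element of $M_{E'}$ has a large representative. By Lemma~\ref{large}, it is determined by its class in $K_0$, and it dominates every element of $M_{E'}$. We may assume that our families have no zero terms. In the unital case they are finite, and $\varphi\ba$ and $\ba'$ have the same sum in $M_{E'}$. In the nonunital case they are infinite, and Lemma~\ref{absorb} connects each of them by a unitary with $\varphi\ba\sqcup\ba'$. In both cases
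\[
L(E,\ba)\cong L(E',\varphi\ba)\cong L(E',\ba')
\]
as $*$-rings. Theorem~\ref{real} and Lemma~\ref{recon} give (1).
\end{proof}

\begin{exa}\label{range}
Let $\Gamma$ be a countable abelian group, $\gamma\in\Gamma$, and $\Gamma'$ a countable free abelian group. Choose $N\colon\Z X\to\Z(\{u_0\}\cup X)$ with kernel $\Gamma'$ and cokernel $\Gamma$, such that $u_0$ represents $\gamma$. Let $E$ be a standard graph over $\varnothing$ with matrix $N$, in which each $q_j$ is a single vertex.

Define an ultragraph $\cG$ with vertices $y_0,y_1,\dots$ as follows. Identify $u_j$ with the set $\{y_i:i\ge j\}$. Identify each $x\in X$ with $y_j$, for the least $j$ with $q_j=x$. Let $x$ emit one edge to each summand of $\br(x)$, and let every other $y_j$ emit a single edge with range $q_j$. The singletons and the $u_j$ form a forest, so Proposition~\ref{forest} and Lemma~\ref{trans} give $L_K(\cG)\cong L_K(E,u_0)$.

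This algebra is unital and purely infinite simple, with $(K_0,[1],\Kb)\cong(\Gamma,\gamma,\Gamma')$. It satisfies (U1) and (U3), and by Lemma~\ref{factor}(3) none of its nonzero corners is finitely generated. By Theorem~\ref{main}, $\fG_\cG$ is a graph groupoid exactly when $\Gamma$ is finitely generated and $\rank\Gamma'<\rank\Gamma$.
\end{exa}

\end{document}
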